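\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}[1]{\Pr\left\{#1\right\}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On Hamilton cycles in random subgraphs of arbitrary hosts:\\ packing implies robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a graph or digraph on $n$ vertices, and form $\G_p$ by keeping its edges independently with probability $p$. We prove that if $\G$ has $\Omega(n)$ edge-disjoint Hamilton cycles, then $\G_p$ is Hamiltonian with high probability\footnote{That is, with probability tending to $1$ as $n\to\infty$. We abbreviate this to {\em whp}.} for some $p=O(\log n/n)$. Nothing else is assumed about $\G$, and the order of $p$ is best possible.

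More generally, there is an absolute constant $c>0$ such that $k\ge n^{1-c}$ edge-disjoint Hamilton cycles force the threshold to be $O((n/k)^3\log n/k)$. The exponent $3$ cannot be replaced by any number less than $2$. It follows that a host has the same Hamiltonicity threshold as $K_n$, up to polylogarithmic factors, if and only if it has as many edge-disjoint Hamilton cycles as $K_n$, up to such factors.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\G$ be a Hamiltonian graph or digraph on $n$ vertices, and let $\G_p$ be the spanning subgraph in which the edges of $\G$ are kept independently with probability $p$. Define
\begin{align*}
p_H(\G)&=\min\{p:\Prob{\G_p\text{ is Hamiltonian}}\ge 1/2\},\\
k(\G)&=\max\{k:\G\text{ has $k$ edge-disjoint Hamilton cycles}\}.
\end{align*}
P\'osa \cite{Posa} showed that $p_H(K_n)=\Theta(\log n/n)$, and no host does better than the complete one. Which hosts do as well? There is an easy necessary condition. If the edges of $\G$ are coloured at random with $\lfloor 1/p_H\rfloor$ colours, then each colour class is Hamiltonian with probability at least $1/2$. Hence
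\begin{equation}\label{eq:easy}
p_H(\G)\ge \frac1{4k(\G)}.
\end{equation}
Our main result is a converse. A random set $\mathcal R$ is called {\em $q$-spread} if $\Prob{S\subseteq\mathcal R}\le q^{|S|}$ for every set $S$. We regard Hamilton cycles as sets of edges.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds. Let $\G$ be a graph or digraph on $n$ vertices with $k\ge n^{1-c}$ edge-disjoint Hamilton cycles. Then $\G$ has a $(Cn^3/k^4)$-spread random Hamilton cycle, and $\G_p$ is Hamiltonian whp whenever
\[
p\ge C\left(\frac nk\right)^3\frac{\log n}{k}.
\]
The same holds if $\G$ merely has a random Hamilton cycle which contains each edge with probability at most $1/k$.
\end{theorem}

In particular, linearly many edge-disjoint Hamilton cycles imply $p_H(\G)=\Theta(\log n/n)$. Packing, resilience and survival in random subgraphs are three standard measures of how strongly a graph is Hamiltonian; see the survey of Sudakov \cite{Sudakov}. They have usually been studied separately, one class of hosts at a time. Theorem~\ref{thm:main} relates them for all hosts at once.

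\begin{corollary}\label{cor:main}
Let $\G$ range over any sequence of Hamiltonian graphs or digraphs with $n\to\infty$.
\begin{enumerate}[(a)]
\item $p_H(\G)\le(\log n)^{O(1)}/n$ if and only if $k(\G)\ge n/(\log n)^{O(1)}$. Likewise, $p_H(\G)=n^{-1+o(1)}$ if and only if $k(\G)=n^{1-o(1)}$.
\item Let $\alpha>0$ be constant. If $\G$ stays Hamiltonian after the edges of any subgraph of maximum degree at most $\alpha n$ are deleted, then $p_H(\G)=\Theta(\log n/n)$.
\end{enumerate}
\end{corollary}

Part (a) combines Theorem~\ref{thm:main} with \eqref{eq:easy}. In part (b), one finds at least $\alpha n/2$ edge-disjoint Hamilton cycles greedily.

Krivelevich, Lee and Sudakov \cite{KLS} proved that $p_H(\G)=O(\log n/n)$ when $\G$ has minimum degree at least $n/2$. Such graphs have $\lfloor 5n/224\rfloor$ edge-disjoint Hamilton cycles by a theorem of Nash-Williams \cite{NW}, so this is a special case of Theorem~\ref{thm:main}. Our starting point was the paper of Johansson \cite{Johansson}. He showed that if the minimum degree is at least $(1/2+\eps)n$, then whp the random subgraph process of $\G$ is Hamiltonian as soon as all degrees are at least two. Further hitting time theorems are due to Alon and Krivelevich \cite{AK} for several classes of dense hosts, to Wang \cite{Wang} for bipartite Dirac graphs, and to Chen, Chen, Im and Wang \cite{CCIW} for spectral expanders.

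Spread distributions on Hamilton cycles were constructed by Kelly, M\"uyesser and Pokrovskiy \cite{KMP} under minimum degree conditions. Joos, Lang and Sanhueza-Matamala \cite{JLS} treated hosts in which a typical induced subgraph of constant order is Hamilton connected. All of these proofs build the cycle from a degree, expansion or local connectivity assumption. The hosts in Theorem~\ref{thm:main} need not be expanders, and may have vertex cuts of size two. As Section~\ref{sec:lower} shows, their Hamilton cycles may also have to obey intricate constraints.

The closest analogue of Theorem~\ref{thm:main} that we know concerns matchings. Goel, Kapralov and Khanna \cite{GKK} showed that a $k$-regular bipartite graph whp retains a perfect matching for some $p=O(n\log n/k^2)$. Glebov, Luria and Simkin \cite{GLS} proved a hitting time version for dense hosts. Regularity does not imply Hamiltonicity, but for regular hosts we can weaken the assumption of Theorem~\ref{thm:main}. Let $\rho(\G)$ be the least number of edges whose deletion makes $\G$ non-Hamiltonian.

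\begin{theorem}\label{thm:regular}
Let $\G$ be a $d$-regular graph or digraph on $n$ vertices with $\rho=\rho(\G)\ge n^{1-c}$. Then $\G$ has a $(C(n/d)^3/\rho)$-spread random Hamilton cycle, and $\G_p$ is Hamiltonian whp whenever $p\ge C(n/d)^3\log n/\rho$.
\end{theorem}

No random Hamilton cycle is $q$-spread with $q<1/\rho$. So for $d=\Omega(n)$ the theorem determines the optimal spread up to a constant factor.

The factor $(n/k)^3$ in Theorem~\ref{thm:main} corresponds to a factor $n/k$ in \cite{GKK}. Hamilton cycles do require a higher power than matchings.

\begin{theorem}\label{thm:lower}
Let $s\ge3$ and let $k$ be a positive multiple of $s^2$. There is a graph $\G$ on $n=\Theta(ks\log s)$ vertices which is the union of $k$ edge-disjoint Hamilton cycles, and for which $\Prob{\G_p\text{ is Hamiltonian}}\le 1/s$ whenever
\[
p\le\frac{s^2}{2k}=\Theta\left(\frac{(n/k)^2}{k\log^2(n/k)}\right).
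\]
\end{theorem}

Taking $k=s^2$ shows that $\Theta((n/\log n)^{2/3})$ edge-disjoint Hamilton cycles do not even make $\G_{1/2}$ likely to be Hamiltonian. A polynomial lower bound on $k$ is therefore needed for any conclusion of this kind. We do not determine the best $c$, or the best exponent between $2$ and $3$. Our results also concern the order of the threshold only, so they do not contain the hitting time theorems above.

Section~\ref{sec:model} reduces Theorems~\ref{thm:main} and~\ref{thm:regular} to a statement about weighted digraphs, Theorem~\ref{thm:weighted}. Section~\ref{sec:tools} contains two lemmas on spread, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The proof of Theorem~\ref{thm:weighted} occupies Section~\ref{sec:proof}.

Hosts have no loops or parallel edges, though a digraph may have opposite edges. Cycles and paths in digraphs are directed. Logarithms are natural unless a base is shown.

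\section{The weighted model}\label{sec:model}

Let $D$ be a digraph on a set $V$ of $n$ vertices. We split each vertex $v$ into two {\em points} $v^+$ and $v^-$, and write $V^+,V^-$ for the two sets of points. An edge from $u$ to $v$ is viewed as the pair $u^+v^-$. Thus $D$ becomes a bipartite graph, and two edges {\em meet} if they share a point. A {\em linear forest} is the edge set of a family of vertex-disjoint paths covering $V$, where single vertices count as paths.

For edge weights $x$, we write $x(F)$ for the weight of an edge set $F$, $x(S,S')$ for the weight between two sets of points, and $x(v)$ for the weight at a point $v$. We call $x\ge0$ a {\em fractional cycle factor} if $x(v)=1$ for every point $v$. For a function $\phi$ on edges and an edge set $M$, put $x(\phi)=\sum_e x_e\phi(e)$ and $\phi(M)=\sum_{e\in M}\phi(e)$.

\begin{theorem}\label{thm:weighted}
There are absolute constants $c,C>0$ such that the following holds. Let $x$ be a fractional cycle factor of an $n$-vertex digraph $D$ with all weights at most $1/k$. Let $0<\eps\le1$ satisfy $\eps k\ge n^{1-c}$. Then there is a set $F\subseteq E(D)$ with $x(F)<\eps$ such that, if $D-F$ has a Hamilton cycle, then $D$ has a $(Cn^3/(\eps k^4))$-spread random Hamilton cycle.
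\end{theorem}

We pass from spread to thresholds by a theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}. It gives an absolute constant $K$ with the following property. If $\mathcal R$ is a $q$-spread random set of at most $n$ edges of $\G$, and $p\ge Kq\log n$, then whp $\G_p$ contains a set in the support of $\mathcal R$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:regular}]
If $\G$ is a digraph let $D=\G$. Otherwise obtain $D$ by replacing each edge with two opposite edges. Forgetting directions turns a $q$-spread Hamilton cycle into a $2q$-spread one, so it is enough to find the spread cycle in $D$.

For Theorem~\ref{thm:main}, take a random Hamilton cycle $H$ of $D$ with $x_e:=\Prob{e\in H}\le1/k$ for all $e$. One of $k$ edge-disjoint cycles, chosen uniformly, will do. Apply Theorem~\ref{thm:weighted} to $x$ with $\eps=1$. Since $\E|H\cap F|=x(F)<1$, some outcome of $H$ avoids $F$.

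For Theorem~\ref{thm:regular}, note that $\rho\le d$. Take $k=d$, $x\equiv 1/d$ and $\eps=\rho/d$. Then $|F|<\rho$, so $D-F$ is Hamiltonian.
\end{proof}

\section{Spread and permanents}\label{sec:tools}

The first lemma bounds the spread of a sequence of random choices.

\begin{lemma}\label{lem:sequential}
Consider a random process with a bounded number of steps, each of which chooses one object. Let $o_1,\dots,o_s$ be distinct objects. Before each step, we declare it eligible or not for each $o_i$, depending on the history. Suppose that the conditional probabilities of choosing $o_i$, summed over the steps eligible for $o_i$, always total at most $b_i$. Then the probability that every $o_i$ is chosen at a step eligible for it is at most $\prod_i b_i$.
\end{lemma}

\begin{proof}
Let $p_i$ be the probability that the first step is eligible for $o_i$ and chooses it. By induction on the number of steps, the probability in question is at most
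\[
\prod_i(b_i-p_i)+\sum_ip_i\prod_{j\ne i}(b_j-p_j)\le\prod_ib_i.\qedhere
\]
\end{proof}

The second lemma will supply almost all edges of our cycle. Permanent estimates are a standard way to find cycle factors with few cycles; see \cite{FKS,CDGHMM}. Conditioning on a maximal set that violates spread is familiar from work on sunflowers \cite{ALWZ}.

\begin{lemma}\label{lem:permanent}
Let $n$ be large and let $Y$ be a doubly stochastic matrix indexed by $V^+\times V^-$, with entries at most $\mu\le n^{-0.99}$. Let $\Phi$ be a family of at most $n^5$ functions $V^+\times V^-\to[0,1]$. There is an $\ee^2\mu$-spread random linear forest $M\subseteq V^+\times V^-$ which always satisfies $|\phi(M)-Y(\phi)|\le n^{0.51}$ for all $\phi\in\Phi$.
\end{lemma}

\begin{proof}
By the Egorychev--Falikman theorem \cite{Egorychev,Falikman}, $\per Y\ge n!/n^n\ge\ee^{-n}$. By Br\'egman's theorem \cite{Bregman}, a $0$--$1$ matrix with positive row sums $d_i$ has permanent at most $\prod_i(d_i!)^{1/d_i}$. Moreover $(d!)^{1/d}\le(d+2\log n)/\ee$ for $1\le d\le n$.

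Put $\lambda=4\mu\log n$. Let $A$ be a square matrix of order $n'\le n$ with entries in $[0,2\mu]$ and row sums $a_i$. Apply Br\'egman's bound to a $0$--$1$ matrix with independent entries and mean $A/(2\mu)$. Taking expectations gives
\begin{equation}\label{eq:per}
\per A\le\ee^{-n'}\prod_i(a_i+\lambda).
\end{equation}

Choose a permutation $\pi$ of $V$, viewed as a set of $n$ pairs, with probability $\prod_{e\in\pi}Y_e/\per Y$. For $|s|\le1/2$, applying \eqref{eq:per} to the entries $Y_e\ee^{s\phi(e)}$ gives
\[
\E\,\ee^{s\phi(\pi)}\le\exp\{sY(\phi)+s^2n+\lambda n\}.
\]
Take $s=\pm n^{-0.49}/4$. By Markov's inequality, $|\phi(\pi)-Y(\phi)|>n^{0.51}/2$ has probability at most $2\exp\{-n^{0.02}/16+\lambda n\}=o(n^{-5})$.

Next we bound the number $\cyc(\pi)$ of cycles. There are $2^{\cyc(\pi)}$ sets $S\subseteq V$ invariant under $\pi$. Write $u\sim_Sv$ if $u,v$ are both in $S$ or both outside it. By \eqref{eq:per},
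\[
\E\,2^{\cyc(\pi)}\le\sum_{S\subseteq V}\prod_{u\in V}\Big(\lambda+\sum_{v\sim_Su}Y_{uv}\Big).
\]
Expand the product as a sum over partial maps from $V$ to itself, with a factor $\lambda$ for each undefined value. Each component of a partial map contains exactly one cycle or undefined value, and contributes a factor $2$ to the number of compatible sets $S$. Hence
\[
\E\,2^{\cyc(\pi)}\le(1+2\lambda)^n\,\E\,2^{\cyc(\psi)},
\]
where $\psi:V\to V$ has independent values with $\Prob{\psi(u)=v}=Y_{uv}$.

Reveal $\psi$ one value at a time. When $j$ vertices are unrevealed, they are the roots of $j$ disjoint in-trees. Reveal the value at the root of a smallest one. This closes a cycle with probability at most $\mu n/j$. Thus $\E\,2^{\cyc(\psi)}\le\prod_{j\le n}(1+\mu n/j)$, and so $\E\,2^{\cyc(\pi)}\le\exp\{O(n^{0.01}\log n)\}$. It follows that $\cyc(\pi)\le n^{0.1}$ whp.

Let $\mathcal G$ be the event that $\cyc(\pi)\le n^{0.1}$ and that all the deviations above are at most $n^{0.51}/2$. Then $\Prob{\mathcal G}\ge1/2$. Applying \eqref{eq:per} to minors of $Y$ gives
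\[
\Prob{S\subseteq\pi\mid\mathcal G}\le2\ee^{\lambda n}(\ee\mu)^{|S|}
\]
for every set $S$ of pairs. Let $S_0$ be maximal with $\Prob{S_0\subseteq\pi\mid\mathcal G}\ge(\ee^2\mu)^{|S_0|}$. Then $|S_0|\le\lambda n+1$. Conditioned on $\mathcal G$ and on $S_0\subseteq\pi$, the set $\pi\setminus S_0$ is $\ee^2\mu$-spread by maximality. Delete one pair from each remaining cycle to obtain $M$.
\end{proof}

\section{The lower bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. Let $t=\lceil3\log_2s\rceil$. We first build a digraph on $\Theta(st)$ vertices with distinguished edges $e^r_{ij}$, for $r\in[t]$ and $i,j\in[s]$, and with the following property.
\begin{quote}
$(*)$ The distinguished edges in any Hamilton cycle are $e^1_{ij},\dots,e^t_{ij}$ for some pair $(i,j)$, and every pair occurs.
\end{quote}

Start with a main cycle of length $st+2s$, whose edges are named $a^r_i$, $a_i$ and $b_j$. Give each $a_i$ and each $b_j$ a parallel copy. For every $r\in[t]$, add a new cycle $C^r$ with edges $b^r_1,\dots,b^r_s$, and a new vertex $z^r$. Add an edge $e^r_{ij}$ from the tail of $a^r_i$ to the head of $b^r_j$ for all $i,j$. Finally add edges from all vertices of $C^r$ to $z^r$, and from $z^r$ to the heads of all the $a^r_i$.

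A Hamilton cycle can leave $C^r$ only through $z^r$. So it enters $C^r$ exactly once, say along $e^r_{ij}$. It then uses all of $a^r_1,\dots,a^r_s$ except $a^r_i$, and all of $b^r_1,\dots,b^r_s$ except $b^r_j$. Conversely, any choice of one pair $(i,j)$ for each $r$, and of one edge from each parallel pair, gives a Hamilton cycle.

We synchronize the choices with a directed exclusive-or gadget (compare \cite{GJT}). Given two edges $uv$ and $u'v'$, delete them. Add new vertices $w_1,w_2,w_3$ and the paths $uw_1w_2w_3v$ and $u'w_3w_2w_1v'$. A Hamilton cycle must traverse exactly one of these paths. So Hamilton cycles of the new digraph correspond to Hamilton cycles of the old one that use exactly one of $uv,u'v'$. The edges $uw_1$ and $u'w_3$ can stand in for $uv$ and $u'v'$ in later gadgets. Apply this to all pairs $(a^r_i,a_i)$ and $(b^r_j,b_j)$. The result has no parallel edges and satisfies $(*)$. Let $N=\Theta(st)$ be its order.

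Replace each vertex $v$ by an undirected path on four vertices from $v^-$ to $v^+$, and each edge $uv$ by the undirected edge $u^+v^-$. This gives a bipartite graph $B$ with classes $B_1,B_2$ of size $2N$, which still satisfies $(*)$. List Hamilton cycles $H_1,\dots,H_k$ of $B$ so that each pair $(i,j)$ occurs $k/s^2$ times.

Now replace each $b\in B_2$ by a clique on $2k$ vertices. By Walecki's construction this clique decomposes into $k$ Hamilton paths, and each vertex is an end of exactly one of them. Join the two ends of the $l$th path to the two neighbours of $b$ on $H_l$, one to each. The resulting graph $\G$ has $2N(2k+1)$ vertices and is the union of $k$ edge-disjoint Hamilton cycles. Each $e^r_{ij}$ is represented by exactly $k/s^2$ edges of $\G$.

Deleting $B_1$ from $\G$ leaves $|B_1|$ components. So a Hamilton cycle of $\G$ visits each clique exactly once, and projects to a Hamilton cycle of $B$. By $(*)$, for $p\le s^2/(2k)$,
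\[
\Prob{\G_p\text{ is Hamiltonian}}\le s^2\left(pk/s^2\right)^t\le s^22^{-t}\le1/s.
\]

\section{Proof of Theorem~\ref{thm:weighted}}\label{sec:proof}

Edges of weight zero may be put into $F$ and deleted, so we assume that all weights are positive. Fix
\[
m=\frac nk,\quad\theta=\frac{\eps}{10^6m^3},\quad q=\frac1{\theta k},\quad\Lambda=\frac{\theta^2k}{16m},\quad\xi=\frac{\Lambda}{4n},\quad\zeta=\frac{\xi^8}{2m^6}.
\]
We will find a $360q$-spread Hamilton cycle. Since $q\ge1/n$, bounded values of $n$ are covered by enlarging $C$, and we assume that $n$ is large. We have $1\le m\le n^c$ and $\eps\ge n^{-c}$. So if $c$ is a small enough absolute constant, then
\begin{equation}\label{eq:sizes}
8m,\quad 1/\theta,\quad qn,\quad 1/\xi,\quad 1/\zeta\quad\text{are all at most }n^{0.001}.
\end{equation}

We first partition most points into a few well-connected cores, and assign every point to a core (Sections~\ref{sec:cores} and~\ref{sec:homes}). The Hamilton cycle of $D-F$ is used only once, in Section~\ref{sec:plan}, to adjust this assignment and to decide how many edges should pass between the classes. We realize these numbers by a random linear forest (Section~\ref{sec:forest}) and join its paths by rotations inside the cores (Section~\ref{sec:rotations}). Section~\ref{sec:spread} bounds the spread.

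Partitions into expanders, linked by a balancing system of paths, were used for dense regular graphs and digraphs in \cite{KLOS,GL,LPY}. Here the linking edges must be spread, and all losses must be polynomial in $m$.

\subsection{Cores}\label{sec:cores}

\begin{lemma}\label{lem:cores}
The points can be partitioned into a set $Z$ with $|Z|\le\theta k$ and nonempty sets $U_1,\dots,U_\ell$, called {\em cores}, with $\ell\le8m$, such that for each $a\in[\ell]$:
\begin{enumerate}[(i)]
\item $x(v,U_a)\ge1-2\theta$ for all $v\in U_a$;
\item $x(S,U_a\setminus S)\ge\Lambda$ whenever $S\subseteq U_a$ and $|S|,|U_a\setminus S|\ge k/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $Z=\emptyset$ and a single part. While some part has a subset $S$ violating (ii), split that part into $S$ and the rest, and mark the edges between them. After each split, move to $Z$ every point at which the marked edges have total weight more than $\theta$.

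The splits form a binary tree. At the time of their creation, the sets at its leaves had size at least $k/4$, and these sets are disjoint. So there are at most $8m$ leaves, and the marked weight is at most $8m\Lambda$. This gives $|Z|\le16m\Lambda/\theta=\theta k$, and no part becomes empty. A point of a final part sends weight at most $|Z|/k\le\theta$ to $Z$. Its edges to other parts are all marked, so they have weight at most $\theta$. This proves (i).
\end{proof}

Call $a\in[\ell]$ {\em available} for a point $v$ if $v\in U_a$, or if $v\in Z$ and $x(v,U_a)\ge\theta$. An {\em assignment} is a map sending each point to an index available for it. An edge is {\em inner} if its ends lie in the same core. It is a {\em spoke} if it joins some $z\in Z$ to a core whose index is available for $z$. All other edges are {\em bridges}. The weight $\beta(v)$ of the bridges at any point $v$ satisfies
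\begin{equation}\label{eq:beta}
\beta(v)\le(\ell+1)\theta<1.
\end{equation}
In particular, every point has an available index.

\subsection{Homes}\label{sec:homes}

Let $\sigma(v)=\pm1$ for $v\in V^\pm$, and let $\be_1,\dots,\be_\ell$ be the standard basis of $\mathbb R^\ell$. Put $\delta=n^{-0.49}$.

\begin{lemma}\label{lem:homes}
There are an assignment $h$ and weights $y:E(D)\to[0,q]$ such that:
\begin{enumerate}[(i)]
\item $\big\|\sum_v\sigma(v)(1-\beta(v))\be_{h(v)}\big\|_1\le2\ell$;
\item $y=x$ on inner edges and bridges, and $y_{uv}=0$ for every spoke $uv$ with $h(u)\ne h(v)$;
\item $|y(v)-1|\le\delta$ for every point $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We give each point $v$ a probability vector $p^0_v\in\mathbb R^\ell$. For $v\in U_a$ let $p^0_v=\be_a$. For $z\in Z$ let $p^0_z(a)=x(z,U_a)/(1-\beta(z))\ge\theta$ if $a$ is available, and $p^0_z(a)=0$ otherwise. The vector
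\begin{equation}\label{eq:invariant}
\sum_v\sigma(v)(1-\beta(v))p_v
\end{equation}
vanishes at $p=p^0$, because the contributions of the two ends of each inner edge or spoke cancel.

We round $p$ by a randomized form of the Beck--Fiala method \cite{BF}. Suppose more than $\ell$ of the vectors $p_z$ are not integral. Take $\ell+1$ of them, and two positive coordinates in each. By linear dependence, there is a nonzero way of shifting mass within these pairs which preserves \eqref{eq:invariant}. Move in this direction or its opposite until a positive coordinate vanishes, choosing between the two so that the expected change is zero.

After at most $2n\ell$ steps, at most $\ell$ vectors are not integral. In one last step, round each of them at random to a basis vector, preserving its mean. Define $h$ by $p_v=\be_{h(v)}$. Zero coordinates stay zero throughout, so $h$ is an assignment, and (i) holds.

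For a spoke between $z\in Z$ and $v\in U_a$, put $y_{zv}=x_{zv}p_z(a)/p^0_z(a)\le q$. Put $y=x$ elsewhere. Then (ii) holds at the end, and $y(z)=1$ for $z\in Z$. For a core point $v$, the value $y(v)$ is a martingale which starts at $1$ and has increments at most $(\ell+1)q$. By Azuma's inequality and \eqref{eq:sizes}, (iii) fails at $v$ with probability at most
\[
2\exp\left\{-\frac{\delta^2}{2(2n\ell+1)(\ell+1)^2q^2}\right\}=o(1/n).
\]
So some outcome satisfies (iii) at all points.
\end{proof}

Fix $h$ and $y$, and call $h(v)$ the {\em home} of $v$. From now on, an edge written $uv$ has $u\in V^+$ and $v\in V^-$. A bridge $uv$ with $h(u)\ne h(v)$ is {\em crossing}, and its {\em type} is $(h(u),h(v))$. By (ii), any other edge with $y_{uv}>0$ has $h(u)=h(v)$. Let $w_{ab}$ be the $x$-weight of the edges of type $(a,b)$. We note that
\begin{equation}\label{eq:load}
\text{the edges of one type at one point have weight at most }2\theta.
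\end{equation}
For core points this follows from Lemma~\ref{lem:cores}(i). For $z\in Z$, the bridges from $z$ to $Z$ have weight at most $\theta$, and so do the bridges from $z$ to any one core.

\subsection{The set $F$, balance and connectivity}\label{sec:plan}

Call a type $(a,b)$ {\em poor} if $w_{ab}<300\ell\theta$. Let $F$ be the set of edges of poor type. Then $x(F)\le300\ell^3\theta<\eps$. Suppose from now on that $D-F$ has a Hamilton cycle $H$.

Given an assignment $g$ and numbers $f=(f_{ab})_{a\ne b}$, define
\[
I(g,f)=\sum_{\text{points }v}\sigma(v)\be_{g(v)}-\sum_{a\ne b}f_{ab}(\be_a-\be_b).
\]
Let $G(g,f)$ be the multigraph on $[\ell]$ with an edge $g(v^-)g(v^+)$ for each vertex $v\in V$, and an edge $ab$ for each type with $f_{ab}>0$.

\begin{lemma}\label{lem:plan}
There are an assignment $g$ and integers $f_{ab}\ge0$, vanishing on poor types, such that $I(g,f)=0$ and $G(g,f)$ is connected. Moreover, for each $a\in[\ell]$, at most $10\ell$ points $v$ with home $a$ have $g(v)\ne a$, and
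\begin{equation}\label{eq:fclose}
\sum_{b\ne a}\big(|f_{ab}-w_{ab}|+|f_{ba}-w_{ba}|\big)\le12\ell.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:homes}(i) says that $\|I(h,w)\|_1\le2\ell$. View $w$ as a flow on $[\ell]$ and set it to zero on the poor types, which have total weight less than $1$. By the integrality theorem for flows, we can round every value up or down so that the net outflow at each index changes by at most $1$. This gives integers $w'_{ab}\ge0$, vanishing on poor types, with $|w'_{ab}-w_{ab}|\le1$ and $\|I(h,w')\|_1\le5\ell$.

Next we read off a pair $(g^H,f^H)$ from $H$. If the edge of $H$ at $z\in Z$ is a spoke to $U_a$, put $g^H(z)=a$. Put $g^H=h$ at all other points. Let $f^H_{ab}$ be the number of edges of $H$ of type $(a,b)$; this is zero for poor types. The map $g^H$ agrees with $h$ at both ends of each crossing edge of $H$, and takes equal values at the two ends of any other edge of $H$. Hence $I(g^H,f^H)=0$. Following $H$ through all points shows that $G(g^H,f^H)$ is connected.

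We can pass from $(h,w')$ to $(g^H,f^H)$ by elementary changes. There is one reassignment for each point with $g^H(v)\ne h(v)$, and there are $|f^H_{ab}-w'_{ab}|$ unit changes for each type. Each change adds some vector $\be_b-\be_a$ to $I$, and we represent it by an arc from $a$ to $b$. These vectors sum to $-I(h,w')$. So the arcs decompose into simple directed cycles and at most $\|I(h,w')\|_1/2\le3\ell$ simple directed paths. If we perform the changes on all the paths and on any set of the cycles, then $I$ becomes zero.

Fix a spanning tree of $G(g^H,f^H)$. For a tree edge arising from a vertex $v$, mark the reassignments of $v^-$ and $v^+$, if there are any. For a tree edge arising from a type with $w'_{ab}=0$, mark one unit change of that type. At most $2\ell$ arcs are marked. Obtain $(g,f)$ by performing the changes on all the paths, and on those cycles which contain a marked arc.

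Each $f_{ab}$ lies between $w'_{ab}$ and $f^H_{ab}$. Together with the marking, this ensures that $G(g,f)$ contains the tree. We have used at most $5\ell$ paths and cycles, so at most $10\ell$ of the performed changes involve any given index. The two bounds follow.
\end{proof}

\subsection{A random linear forest}\label{sec:forest}

For each point $v$ let $r_v=1-(1-2\delta)y(v)$. This lies in $[\delta,3\delta]$, and the $r_v$ have the same sum $r$ over $V^+$ and over $V^-$. Hence
\[
Y_{uv}=(1-2\delta)y_{uv}+r_ur_v/r
\]
defines a doubly stochastic matrix, where $y=0$ outside $E(D)$. Its entries are at most $2q$, and $\sum_{u,v}|Y_{uv}-y_{uv}|\le6\delta n$.

Apply Lemma~\ref{lem:permanent} to $Y$, with each function $\phi$ set to zero outside the support of $y$, and discard the pairs outside that support. We obtain a $15q$-spread random linear forest $M$ in the support of $y$ which always satisfies
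\begin{equation}\label{eq:typical}
|\phi(M)-y(\phi)|\le n^{0.52}\qquad\text{for all }\phi\in\Phi.
\end{equation}
Here $\Phi$ consists of all the functions to which we apply \eqref{eq:typical} below. There are $O(n^4)$ of them, and none depends on $M$. For instance, $\phi\equiv1$ gives $|M|\ge n-2n^{0.52}$, and $M$ has $w_{ab}\pm n^{0.52}$ edges of each type $(a,b)$.

We now correct these numbers to $f_{ab}$. The next lemma adds some random edges, which we call {\em drawn} edges.

\begin{lemma}\label{lem:forest}
Given $M$, there is a random linear forest $P\subseteq E(D)$, consisting of edges of $M$ and drawn edges, such that:
\begin{enumerate}[(i)]
\item the set of drawn edges is $q$-spread, conditionally on $M$;
\item $|M\setminus P|\le n^{0.56}$, and $P$ has at most $n^{0.56}$ paths;
\item $P$ can be completed to a Hamilton cycle of the complete digraph on $V$ by adding pairs $uv$ with $g(u)=g(v)$.
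\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal forest among the edges of $G(g,f)$ that arise from vertices, and let $W\subseteq V$ be the corresponding set of vertices. Extend this forest to a spanning tree. The added edges arise from types, which we call {\em link types}.

Let $X$ consist of the points with $g\ne h$ and both points of each vertex of $W$. We build $P$ edge by edge. An edge is {\em free} if it meets neither $X$ nor an edge of $P$, and does not close a cycle with $P$. To {\em draw} an edge of a given type is to choose a free edge of that type with probability proportional to $x$, and add it to $P$. Call $(a,b)$ {\em light} if $w_{ab}<n^{0.55}$, and {\em heavy} otherwise. Call it {\em full} once $P$ has $f_{ab}$ edges of that type.

\begin{enumerate}[Step 1.]
\item For each link type in turn, draw one edge, and then add all four points of its two vertices to $X$.
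\item Go through the light types in increasing order of weight, drawing edges of each until it is full.
\item Go through the edges of $M$ of heavy type. Add each one that is free and whose type is not full.
\item Draw edges of each heavy type until it is full.
\item Go through the non-crossing edges of $M$, adding each one that is free.
\end{enumerate}

We claim that whenever we draw from a type of weight $w$, its free edges have weight at least $w/2$. Such a type is not poor, so $w\ge300\ell\theta$. At all times $X$ has at most $14\ell$ points with any given home. Put $N=\ell^2n^{0.55}$.

Steps 1 and 2 draw at most $2N$ edges, by \eqref{eq:fclose}. Consider one of these draws, of type $(a,b)$. By the order in Step 2 and \eqref{eq:fclose}, at most $2\ell w+26\ell$ points with home $a$ lie in $X$ or in an edge of $P$. The same holds for $b$. At most $2N$ edges would close a cycle, and these have weight at most $2N/k\le\theta$. By \eqref{eq:load}, the edges of this type that are not free have weight at most
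\[
4\theta(2\ell w+26\ell)+\theta\le w/2.
\]

Suppose $j$ edges have been drawn before Step 3 or Step 5. In that step, at most $|X|+3j$ edges of $M$ are found not to be free. Indeed, at most $|X|+2j$ of them meet $X$ or a drawn edge. Any other would close a path of $P$ into a cycle. That path contains a drawn edge, as $M$ has no cycles, and no other edge of $M$ can extend it. So this happens at most $j$ times.

In particular, at most $7N$ edges are found not to be free in Step 3. By \eqref{eq:fclose} and \eqref{eq:typical}, Step 4 then needs at most $8N$ draws. Consider one of them, from a type of weight $w\ge n^{0.55}$. For a crossing edge $e$, let $\phi(e)\le4\theta$ be the weight of the edges of this type that meet $e$. Let $\phi=0$ on other edges. By \eqref{eq:beta}, $y(\phi)\le2(\ell+1)\theta w$, so \eqref{eq:typical} bounds the weight blocked by crossing edges of $M$. At most $21N$ points lie in $X$ or in drawn edges, and at most $n$ edges would close a cycle. So the edges of this type that are not free have weight at most
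\[
2(\ell+1)\theta w+n^{0.52}+42\theta N+m\le w/2,
\]
where we used $\ell^2\theta<10^{-4}$. This proves the claim.

A type of weight $w$ is drawn from at most $w+12\ell$ times. Each time, a given edge is chosen with probability at most $2/(kw)$. As $2(w+12\ell)/(kw)\le q$, Lemma~\ref{lem:sequential} gives (i).

The forest $M$ has $O(N)$ edges of light type. Another $O(N)$ of its edges are omitted because they are not free, and $O(N)$ because their type is full. This gives (ii).

For (iii), note that $g=h$ at all ends of edges of $P$. There are exactly $f_{ab}$ edges of each type in $P$, and every other edge of $P$ has ends with the same home. So the sum of $\sigma(v)\be_{g(v)}$ over the points not covered by $P$ is $I(g,f)=0$. Represent a path of $P$ with first vertex $v$ and last vertex $v'$ by an arc from $g(v^-)$ to $g(v'^+)$. In the resulting directed multigraph on $[\ell]$, every in-degree equals the corresponding out-degree.

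This multigraph is also connected. Each vertex of $W$ is a path on its own. So by the choice of $W$, the indices $g(v^-)$ and $g(v^+)$ lie in the same component for every $v\in V$. The edge $u^+v^-$ drawn in Step 1 for a link type $(a,b)$ is also a path on its own. Its arc joins $g(u^-)$ to $g(v^+)$, and therefore puts $a=g(u^+)$ and $b=g(v^-)$ in the same component. An Euler tour now orders the paths as required.
\end{proof}

\subsection{Rotations}\label{sec:rotations}

We call the pairs added in Lemma~\ref{lem:forest}(iii) {\em gaps}. We remove them one at a time, while keeping a Hamilton cycle of the complete digraph. A {\em pivot} is an inner edge of $M\cap P$ that has not yet been removed from the cycle. Each random choice below selects a pivot, which is then removed.

We will make at most $J=n^{0.005}$ selections for each original gap, and so at most $T=n^{0.565}$ in total. Thus at all times, all but at most $n^{0.57}$ inner edges of $M$ are pivots.

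Two edges $u_1v_1$ and $u_2v_2$ are {\em partners} if $u_1v_2,u_2v_1\in E(D)$.

\begin{lemma}\label{lem:partners}
Let $E$ be one of $O(n^2)$ sets of inner edges, fixed independently of $M$, with $x(E)\ge\xi^2k$. At all times, at least $n^{0.99}$ pivots in $E$ each have at least $n^{0.99}$ partners among the other pivots in $E$.
\end{lemma}

\begin{proof}
Let $A$ be the $n\times n$ matrix equal to $x$ on $E$ and to zero elsewhere. Its entries are at most $1/k$, and its largest singular value is at least $x(E)/n$. Therefore
\[
\sum_{\substack{e,e'\in E\\\text{partners}}}x_ex_{e'}\ge k^2\tr\big((AA^{\mathsf T})^2\big)\ge k^2\left(\frac{\xi^2k}{n}\right)^4=2\zeta n^2.
\]
Let $E^*$ be the set of $e\in E$ whose partners in $E$ have weight at least $\zeta n$. Since $x(E)\le n$, we get $x(E^*)\ge\zeta n\ge n^{0.999}$. Recall that $y=x$ on inner edges. Now apply \eqref{eq:typical} to the indicator of $E^*$, and to the indicator of the set of partners in $E$ of each $e\in E^*$.
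\end{proof}

We next define the sets $E$ that will guide the rotations. Let $u\in U_a\cap V^+$. Write $E(u)$ for the set of edges $u'v'$ inside $U_a$ with $uv'\in E(D)$. By Lemma~\ref{lem:cores}(i), $x(E(u))\ge(1-2\theta)^2k\ge\xi^2k$.

Fix $v\in U_a\cap V^-$. Let $L_0$ be the set of neighbours of $v$ in $U_a$, so that $|L_0|\ge k/4$, and put
\[
L_{j+1}=L_j\cup\{z\in U_a:x(z,L_j)\ge\xi\}.
\]
If $|U_a\setminus L_j|\ge k/4$, then Lemma~\ref{lem:cores}(ii) gives $|L_{j+1}\setminus L_j|\ge\Lambda-2n\xi=\Lambda/2$. Otherwise Lemma~\ref{lem:cores}(i) gives $L_{j+1}=U_a$. So every point of $U_a$ lies in some $L_j$ with $j\le1/\xi+1$. The least such $j$ is its {\em level} with respect to $v$.

Suppose $u$ has level $j\ge1$. Let $E(u,v)$ be the set of $u'v'\in E(u)$ for which $u'$ has level less than $j$. The point $u$ has at least $\xi k$ neighbours in $L_{j-1}$. None of them is in $L_0\subseteq V^+$, so each sends weight at least $\xi$ to $L_{j-1}$. Hence $x(E(u,v))\ge\xi^2k$.

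We now treat an original gap $uv$, with $g(u)=g(v)=a$, in two stages.

\subsubsection{Entering the core}

Deleting the gap leaves a Hamilton path from $v$ to $u$. Among the pivots in $U_a$, disregard the first and the last $\lceil\theta k/10\rceil$ along this path. Select one of the others, $u_1v_1$, with probability proportional to $x_{uv_1}$.

To bound this probability, let $\phi(u'v')=kx_{uv'}$ for edges inside $U_a$, and $\phi=0$ elsewhere. As $a$ is available for $u$, we have $y(\phi)\ge(1-2\theta)\theta k$. By \eqref{eq:typical}, the sum of $x_{uv_1}$ over the permitted pivots is at least
\[
(1-2\theta)\theta-\frac{n^{0.52}+n^{0.57}+2\lceil\theta k/10\rceil}{k}\ge\frac\theta2.
\]
So each pivot is selected with probability at most $2q$.

Replace $uv$ and $u_1v_1$ by the edge $uv_1$ and the gap $u_1v$. This produces two cycles, each with at least $\theta k/10$ pivots in $U_a$. Select one such pivot uniformly from each, say $u_2v_2$ and $u_3v_3$. Replace them by the gaps $u_2v_3$ and $u_3v_2$, which restores a single cycle. Now repeat the whole operation at the end $v$ of the gap $u_1v$, with the roles of $V^+$ and $V^-$ exchanged.

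We have made six selections and added two edges of $D$, one at $u$ and one at $v$. We call these {\em entry edges}. The original gap has been replaced by five gaps. All their ends are in $U_a$ and belong to the six selected pivots.

\subsubsection{Closing a gap inside the core}

Let $uv$ now denote one of these five gaps, and let $E$ be $E(u)$ or $E(u,v)$. A {\em rotation through $E$} is the following form of the double rotation for digraphs (see e.g.\ \cite{Frieze}). Using Lemma~\ref{lem:partners}, select a pivot in $E$ and then a partner pivot in $E$, each uniformly from at least $n^{0.99}$ options. Name them $u_1v_1$ and $u_2v_2$, in the order in which they occur on the path from $v$ to $u$. Replace this path as follows:
\[
v\cdots u_1\ v_1\cdots u_2\ v_2\cdots u\qquad\longrightarrow\qquad v\cdots u_1\ v_2\cdots u\ v_1\cdots u_2.
\]
Both new pairs, $u_1v_2$ and $uv_1$, are edges of $D$. The gap is now $u_2v$.

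First perform one rotation through $E(u)$. Then, as long as the current gap $uv$ has $u$ at a positive level, rotate through $E(u,v)$. Each such rotation lowers the level. At level zero, $uv$ is an edge of $D$, and we use it in place of the gap. We call all edges added in this stage {\em connecting edges}.

The two stages make at most $6+10(1/\xi+2)\le J$ selections, as promised. Once all original gaps have been treated, we have a Hamilton cycle $H^*$ of $D$.

\subsection{The spread of $H^*$}\label{sec:spread}

The rotations alone do not have enough choices to give the bound we want. We therefore also use the fact that the pivots are edges of the spread set $M$. We need three properties of the construction.
\begin{enumerate}[(P1)]
\item Given the history, each selection takes any given pivot with probability at most $n^{-0.99}$.
\item The ends of a connecting edge lie in two different pivots, selected at most $J$ steps apart. We call them its {\em early} and {\em late} ends, according to the order of selection. The late end lies in a pivot selected for a rotation.
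\item An entry edge joins an end of an original gap to a point of a selected pivot, which we call its {\em entry} end. This pivot contains no other entry end and no late end.
\end{enumerate}
The last claim in (P2) holds because we always perform at least one rotation before closing a gap.

Fix $S\subseteq E(D)$. We may assume that no two edges of $S$ meet. Partition $S$ into sets $S_1,S_2,S_3,S_4$, which are to be edges kept from $M$, drawn edges, entry edges and connecting edges respectively. Specify also the entry end of each edge of $S_3$ and the late end of each edge of $S_4$. There are at most $6^{|S|}$ such specifications. Fix one, and let $\mathcal A$ be the event that $S\subseteq H^*$ in the specified way.

Let $Q$ consist of the entry ends of $S_3$ and all ends of $S_4$. On $\mathcal A$, every point of $Q$ lies in a selected pivot, so we may assume that $|Q|\le2T$. Let $\Pi$ be the set of edges of $M$ with both ends in $Q$. By (P3), on $\mathcal A$ each edge of $\Pi$ contains an early end or two late ends. Form $Q_0$ by taking one point from each edge of $\Pi$, choosing an early end when there is one. Then $Q\setminus Q_0$ contains all the entry ends and at least half of the late ends, and its points lie in distinct edges of $M$.

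There are at most $2^{|Q|}\le4^{|S|}$ possibilities for $Q_0$. Given $Q_0$, there are at most $(2T)^{|Q_0|}$ possibilities for $\Pi$. Fix both. Since $\Pi$ is disjoint from $S_1$,
\[
\Prob{S_1\cup\Pi\subseteq M}\le(15q)^{|S_1|+|Q_0|}.
\]
Given $M$, all edges of $S_2$ are drawn with probability at most $q^{|S_2|}$. Given $M$ and $P$, we apply Lemma~\ref{lem:sequential} to the edges of $M$ through the points of $Q\setminus Q_0$, as follows.
\begin{itemize}
\item For an entry end, the only eligible step is the one, if any, that creates the entry edge at the other end of its edge in $S_3$. We may take $b=2q$.
\item For a late end, the eligible steps are the $J$ steps after the selection of the pivot through the corresponding early end. We may take $b=n^{-0.98}\ge Jn^{-0.99}$.
\item For an early end, all steps are eligible. We may take $b=n^{-0.42}\ge Tn^{-0.99}$.
\end{itemize}

Now sum over $\Pi$. Each point of $Q_0$ contributes a factor $2T\cdot15q\le n^{-0.42}$. So each of the $2|S_4|$ ends of $S_4$ contributes a factor of at most $n^{-0.42}$, and at least $|S_4|/2$ of them contribute $n^{-0.98}$. Their product is at most
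\[
\big(n^{-0.98}\big)^{|S_4|/2}\big(n^{-0.42}\big)^{3|S_4|/2}=n^{-1.12|S_4|}\le q^{|S_4|}.
\]
Consequently
\[
\Prob{\mathcal A}\le4^{|S|}(15q)^{|S_1|}q^{|S_2|}(2q)^{|S_3|}q^{|S_4|}\le(60q)^{|S|}.
\]
Summing over the specifications gives $\Prob{S\subseteq H^*}\le(360q)^{|S|}$. Since $q=10^6n^3/(\eps k^4)$, this proves Theorem~\ref{thm:weighted}.\qed

\end{document}
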